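\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\So}{\mathring S}
\newcommand{\To}{\mathring T}

\title[The fuzzy Landau equation with finite range]{The fuzzy Landau equation with collisions of finite range: global smooth solutions and convergence to equilibrium}
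\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fuzzy Landau equation with a compactly supported spatial kernel, for every potential $\gamma\in[-3,2]$. We prove that large initial data, which may contain vacuum, give rise to global solutions that are smooth and positive for positive times, in the whole space and on the torus. This answers a question of Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi. On the torus we prove, with no assumption on the solution, that it converges to the Maxwellian in every Schwartz seminorm, faster than any power of time. The range of the collisions can be arbitrarily small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two questions dominate the large data theory of the inhomogeneous Landau equation: whether solutions stay smooth, and whether they relax to equilibrium. For the physically relevant potentials the first is open, and the known answers to the second assume bounds that have not been proved. Here we settle both questions when particles collide within a fixed distance of each other, however small.

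Let $\Omega=\R^3$ or $\Omega=\T^3=\R^3/\mathbb Z^3$. We consider the fuzzy Landau equation
\begin{equation}\label{eq}
\pa_tf+v\cdot\na_xf=\Div_v\int_{\Omega\times\R^3}\kappa(x-y)N(v-w)\,(f^*\na_vf-f\na_wf^*)\,dy\,dw
\end{equation}
for $(x,v)\in\Omega\times\R^3$, where $f^*=f(t,y,w)$ and
\[
N(z)=\alpha(|z|)\,|z|^2\,\Pi(z),\qquad \Pi(z)=\Id-\frac{z\otimes z}{|z|^2},\qquad \alpha(r)=r^\gamma .
\]
The Coulomb potential is $\gamma=-3$, and the classical equation is $\kappa=\delta_0$.

Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ} proved that \eqref{eq} is globally well posed when $\gamma\in(-\sqrt8,0]$ and $\kappa(x)=\bk x^{-\lambda}$. With such a kernel every particle feels the total mass, so the diffusion in $v$ is automatically nondegenerate. They asked whether smooth solutions exist when $\kappa$ has compact support. In that case the diffusion at $x$ is produced only by the mass near $x$, and it vanishes where there is none, as it does for the classical equation.

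Our results are the following. The hypotheses are listed in Section \ref{sec:hyp}.

\medskip
\noindent{\bf Main theorem.} {\em Let $\gamma\in[-3,2]$, and let $f_{in}$ be a probability density with finite Fisher information and finite velocity moments.
\begin{itemize}
\item (Global smooth solutions) Let $\Omega=\R^3$ or $\T^3$, and let $\kappa$ be a compactly supported kernel satisfying \eqref{K}. Then \eqref{eq} has a global solution with datum $f_{in}$ that is smooth and strictly positive for $t>0$. Any Schwartz solution with the same datum coincides with it.
\item (Convergence to equilibrium) Let $\Omega=\T^3$, and let $\kappa$ also satisfy \eqref{K+}. Then this solution converges to the Maxwellian with the same mass, momentum and energy, in every Schwartz seminorm and faster than any power of $t$.
\end{itemize}}
\medskip

The precise statements are Theorems \ref{thm:exist} and \ref{thm:relax}. Both apply to the standard bump function supported in a ball of any small radius, and to every smooth compactly supported probability density $f_{in}$. The range of $\gamma$ contains the Coulomb potential. It also contains $(\sqrt3,2]$, where the classical equation does form singularities \cite{BCGJVY}.

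The results have three limitations. In $\R^3$ our pointwise bounds are only locally uniform in $x$. The constants in the rate of convergence are not explicit. No estimate is uniform as $\kappa\to\delta_0$.

\medskip
\noindent{\bf Literature review.} Delocalized collisions go back to Morgenstern \cite{Mor} and Povzner \cite{Pov}, and they are used in particle methods for plasmas \cite{BCH}. Equation \eqref{eq} was introduced by Duong and He \cite{DH1}, who constructed $H$-solutions for positive kernels in \cite{DH2}. Caja-Lopez \cite{Caja} proved conditional uniqueness for $\gamma\in[-3,-2]$. We know of no earlier large data result on smooth solutions of \eqref{eq} with compactly supported $\kappa$, and of none on convergence to equilibrium.

For the classical equation, Guo \cite{Guo} obtained global regularity and relaxation near a Maxwellian. For large data, the convergence theorem of Desvillettes and Villani \cite{DV05} assumes uniform smoothness and a lower bound. Golding and Henderson \cite{GH} recently constructed global smooth solutions of the Landau--Fermi--Dirac equation, where the Pauli principle bounds $f$; they leave the long time behavior open. The closest analogue of our theorem is due to Shvydkoy \cite{Shv}. It concerns Fokker--Planck--Alignment equations, whose diffusion is isotropic and has no singular dependence on the velocity distribution.

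Our use of the Fisher information comes from Guillen and Silvestre \cite{GS}, who showed that it decreases in the homogeneous case. Their argument exploits the symmetry of $f(v)f(w)$. When two different densities collide, as they do in \eqref{eq}, it gives the threshold $|\gamma|\le\sqrt8$ found in \cite{GGPTZ,JWY,Zhu}.

\medskip
The proof has three ingredients. The first is a bound for the Fisher information that uses no ellipticity. It rests on an inequality for two different densities (Lemma \ref{lem:key}), which holds down to $\gamma=-3$ and has a quartic remainder. The remainder absorbs the errors created at the edge of the support of $\kappa$.

The second is a lower bound on the local mass. We follow the pattern of Henderson, Snelson and Tarfulea \cite{HST}: mass persists for a short time, and the diffusion that it creates spreads it. Their argument needs upper bounds on the solution which we do not yet have. We therefore run it on the dual equation, whose coefficients are bounded by the Fisher information and the moments.

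The third is a lower bound on the local mass that is uniform in time, obtained from the entropy dissipation alone. It implies that all norms of $f$ grow more slowly than any power of $t$. As in the work of Toscani and Villani \cite{TV}, such bounds are enough for an entropy method.

\subsection{Assumptions on the kernel and on the initial data}\label{sec:hyp}
We always assume
\begin{equation}\label{K}
\kappa\in C_c^\infty(\Omega),\qquad \kappa(x)=\kappa(-x)\ge0,\qquad\kappa(0)>0,\qquad|\na\kappa|\le C\kappa^{3/4}.
\end{equation}
For the convergence to equilibrium we also assume
\begin{equation}\label{K+}
|\na\kappa|\le C_\eps\,\kappa^{1-\eps}\qquad\text{for every }\eps\in(0,1).
\end{equation}
The function $\exp(-1/(R^2-|x|^2))\mathbf 1_{|x|<R}$ satisfies both conditions. So does every smooth positive even function on $\T^3$. We fix $r_0\in(0,1/100)$ and $\kappa_0>0$ such that $\kappa\ge\kappa_0$ on $B(0,10r_0)$.

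Set
\[
M_k=\int\bk v^kf\,dxdv,\qquad I_x=\int\frac{|\na_xf|^2}f\,dxdv,\qquad I_v=\int\frac{|\na_vf|^2}f\,dxdv,\qquad I=I_x+I_v .
\]
The initial datum satisfies
\begin{equation}\label{data}
f_{in}\ge0,\qquad M_0(f_{in})=1,\qquad I(f_{in})<\infty,\qquad M_k(f_{in})<\infty\ \text{ for all }k .
\end{equation}
Every nonnegative Schwartz function has finite Fisher information, because Taylor's formula gives, for $g\geq0$,
\begin{equation}\label{glaeser}
|\na g(a)|^2\le C\,g(a)\,\|g\|_{C^2(B(a,1))}.
\end{equation}

\subsection{Notation}
We write $\bk v=(1+|v|^2)^{1/2}$, $\TT=\pa_t+v\cdot\na_x$, $z=v-w$, $r=|z|$ and $\beta=\alpha r^2$. Further,
\[
\rho=\int f\,dv,\qquad H=\kappa*_xf,\qquad m=\int H\,dv=\kappa*\rho .
\]
For positive $f$ we put
\[
F=ff^*,\qquad p=\na_v\log f,\qquad q=\na_w\log f^*,\qquad\xi=p-q,\qquad X=\Pi(z)\xi .
\]
The symbol $\iint$ denotes integration in $(x,v,y,w)$, and inside it $\kappa$ means $\kappa(x-y)$. We let $B_V=\{|v|<V\}$.

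\subsection{Organization of the paper}
Section \ref{sec:apriori} contains the moment and coercivity estimates, and Section \ref{sec:fisher} the bound on the Fisher information. Section \ref{sec:vacuum} shows that vacuum disappears. Section \ref{sec:reg} treats higher regularity. The two parts of the main theorem are proved in Sections \ref{sec:exist} and \ref{sec:relax}. Lemma \ref{lem:key} is proved in Appendix \ref{app}.

\section{A priori estimates: moments and coercivity}\label{sec:apriori}

We will approximate $r^\gamma$ by smooth functions, so we work with a class of potentials. A positive smooth function $\alpha$ on $(0,\infty)$ is \emph{admissible} if
\[
-3\le\Gamma:=\frac{r\alpha'(r)}{\alpha(r)}\le2,\qquad\frac13\le\alpha(1)\le1 .
\]
Then
\begin{equation}\label{Nbound}
\tfrac13\min(r^2,r^{-3})\le\alpha\le\max(r^2,r^{-3}),\qquad|N|+|\na N|\le C(r^{-2}+r^4).
\end{equation}
In Sections \ref{sec:apriori}--\ref{sec:reg} all constants are uniform over admissible $\alpha$.

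Equation \eqref{eq} reads
\[
\TT f=Q(H,f):=\Div_v(A\na_vf-bf),\qquad A=N*_vH,\qquad b=\Div_vA .
\]
Since $\Div N=-2\alpha z$ and $\Gamma\geq-3$, we have $\Div_vb\le0$. For a test function $\psi$,
\begin{equation}\label{weak}
\frac d{dt}\int f\psi=\int f\,\LL\psi=\int f\,\TT\psi-\iint\kappa F\beta\,X\cdot\na_v\psi,\qquad\LL:=\TT+A:D_v^2+2b\cdot\na_v .
\end{equation}

A \emph{smooth solution} is a solution $f\ge0$ of mass one such that all derivatives $\pa_t^i\pa_{x,v}^\mu f$, $i\le1$, are continuous and decay faster than any power of $|v|$, locally uniformly in $(t,x)$. It is \emph{regular} on $[0,T]$ if, in addition, $N$ is smooth and bounded with all its derivatives, and
\begin{equation}\label{regular}
f=e^{-\bk{x-tv}-\bk v}\,u,\qquad\inf u>0,\qquad\pa^\mu_{x,v}u\in L^\infty\ \text{ for all }\mu .
\end{equation}
On the torus the term $\bk{x-tv}$ is omitted. For a regular solution all $(x,v)$-derivatives of $\log f$ of positive order are bounded, which justifies the computations below. Regular solutions conserve momentum and energy, and
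\[
\frac d{dt}\int f\log f=-D,\qquad D:=\frac12\iint\kappa F\beta|X|^2 .
\]

\subsection{Bounds for the coefficients}
Apply the Hardy and Sobolev inequalities to $\sqrt f$ in one variable, and integrate in the other. This gives
\begin{equation}\label{hardy}
\sup_v\int\frac{f^*}{r^2}\,dydw\le I_v,\qquad\sup_x\|H(x,\cdot)\|_{L^3}\le CI_v,\qquad\|\rho\|_{L^3}\le C(1+I_x).
\end{equation}
Derivatives in $x$ can be placed on $\kappa$. Hence \eqref{Nbound} and \eqref{hardy} imply, for every multi-index $\mu$,
\begin{equation}\label{coef}
|\pa_x^\mu A|+|\pa_x^\mu\na_vA|\le C_\mu(I_v+M_4)\bk v^4 .
\end{equation}

\subsection{Moments}
For $\phi=\bk v^k$ a direct computation gives $N:D^2\phi+2\Div N\cdot\na\phi=\alpha\,\Phi_k(v,w)$, where
\begin{equation}\label{Phi}
\Phi_k(v,w)=2k\bk v^{k-2}(|w|^2-|v|^2)+k(k-2)\bk v^{k-4}|v\times w|^2 .
\end{equation}
Exchanging the two particles, we obtain the identity familiar from \cite{DV00}:
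\begin{equation}\label{povzner}
\frac{dM_k}{dt}=-k\iint\kappa F\alpha\,(\bk v^{k-2}-\bk w^{k-2})(|v|^2-|w|^2)+k(k-2)\iint\kappa F\alpha\,\bk v^{k-4}|v\times w|^2 .
\end{equation}

\begin{lemma}\label{lem:mom}
For a regular solution and $k\ge4$ we have $\frac d{dt}M_k\le C_k\big(M_2M_k+\sqrt{I_v}\,M_{k-2}\big)$.
\end{lemma}
\begin{proof}
The first term in \eqref{povzner} is nonpositive. In the second, the region $r\le1$ contributes at most $C\sqrt{I_v}M_{k-2}$, by \eqref{hardy} and because $\alpha|v\times w|^2\le|v|^2/r$ there. The region $r\ge1$ contributes at most $C(M_kM_2+M_{k-2}M_4)$. Finally $M_{k-2}M_4\le M_kM_2$ by H\"older's inequality.
\end{proof}

\subsection{Coercivity}
\begin{lemma}\label{lem:coer}
If $\Lambda\ge1$, $I_v+M_2\le\Lambda$ and $m(x)\ge1/\Lambda$, then $A(x,v)\ge c\Lambda^{-9}\bk v^{-3}\Id$ for all $v$.
\end{lemma}
\begin{proof}
Let $|e|=1$. For $V=C\Lambda$, the mass of $H(x,\cdot)$ outside $B_V$ is at most $1/(4\Lambda)$. The set $\{w\in B_V:|z\times e|\le\delta\}$ has volume at most $2\pi V\delta^2$. By \eqref{hardy} it carries mass at most $1/(4\Lambda)$ if $\delta=c\Lambda^{-2}$. On the rest of $B_V$,
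\[
e\cdot N(z)e=\alpha|z\times e|^2\ge\tfrac13\delta^2\min\big(\delta^2,(V+|v|)^{-3}\big).\qedhere
\]
\end{proof}

\section{Fisher information}\label{sec:fisher}

Define the quartic dissipation $\KK=\iint\kappa F\beta|X|^4$.

\begin{theo}\label{thm:fisher}
Let $f$ be a regular solution on $[0,T]$. Then
\begin{align}
\frac{dI_v}{dt}+\frac1{80}\KK&\le2\sqrt{I_xI_v},\label{Iv}\\
\frac{dI_x}{dt}&\le C_\eps\,D^{1-2\eps}\,\KK^{\eps}\,\big(M_4+\sqrt{I_v}\big)^\eps .\label{Ix}
\end{align}
Here $\eps=1/2$ under \eqref{K}, and any $\eps\in(0,1/2]$ is allowed under \eqref{K+}. Consequently, for $k\ge4$, the quantity $\sup_{[0,T]}(I+M_k)$ is bounded in terms of $T$, $k$, $\kappa$ and the initial values of $I$ and $M_k$.
\end{theo}

The theorem rests on an inequality for two unrelated densities on $\R^3$. Repeated indices are summed.

\begin{lemma}\label{lem:key}
Let $\alpha$ be admissible, with $N$ smooth. Let $g_1,g_2$ be positive and rapidly decaying on $\R^3$, and suppose that the derivatives of positive order of their logarithms are bounded. Put
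\begin{gather*}
F=g_1(v)g_2(w),\qquad\xi=\na\log g_1(v)-\na\log g_2(w),\qquad X=\Pi\xi,\\
P=D^2\log g_1(v),\qquad R=D^2\log g_2(w).
\end{gather*}
Then
\[
\mathcal D(g_1,g_2):=\int F\big(\tr(PNP)+\tr(RNR)+(P+R)_{kl}\,\pa_kN_{lj}\,\xi_j\big)\,dvdw\ \ge\ \frac1{80}\int F\beta|X|^4\,dvdw .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
Under free transport $I_x$ is constant, and the derivative of $I_v$ is $-2\int\na_xf\cdot\na_vf/f\le2\sqrt{I_xI_v}$.

Write $Q(H,f)=-\Div_v(fU)$ with $U=-\int\kappa f^*N\xi\,dydw$. Let $\pa$ be a partial derivative in $x$ or in $v$. The first variation of $\int f(\pa\log f)^2$ is $-2\pa^2\log f-(\pa\log f)^2$. The collisions therefore contribute to the derivative of this functional the amount
\[
-2\int fU\cdot\big(\pa^2p+(\pa\log f)\,\pa p\big)=-2\int U\cdot\pa(f\,\pa p)=2\int f\,\pa U\cdot\pa p .
\]

Take $\pa=\pa_{v_k}$ and sum over $k$. With $P=\na_vp$ the result is
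\[
-2\iint\kappa F\big(\tr(PNP)+P_{kl}\,\pa_kN_{lj}\,\xi_j\big)=-\int\kappa(x-y)\,\mathcal D\big(f(x,\cdot),f(y,\cdot)\big)\,dxdy .
\]
The equality follows by exchanging the particles, which changes the sign of both $\na N$ and $\xi$. Lemma \ref{lem:key} now gives \eqref{Iv}.

Take $\pa=\pa_{x_k}$ and sum over $k$. By Young's inequality,
\[
\frac{dI_x}{dt}=-2\iint F\big(\kappa\,\pa_{x_k}p\cdot N\pa_{x_k}p+\pa_k\kappa\;\pa_{x_k}p\cdot N\xi\big)\le\frac12\iint_{\kappa>0}\frac{|\na\kappa|^2}{\kappa}F\beta|X|^2 .
\]
Our hypotheses give $|\na\kappa|^2/\kappa\le C_\eps\kappa^{1-\eps}$, and $\kappa^{1-\eps}|X|^2=(\kappa|X|^2)^{1-2\eps}(\kappa|X|^4)^\eps$. Moreover $\iint F\beta\le C(M_4+\sqrt{I_v})$ by \eqref{Nbound} and \eqref{hardy}. H\"older's inequality gives \eqref{Ix}.

For $\eps=1/2$ the right side of \eqref{Ix} is at most $\KK/80+C(M_4+\sqrt{I_v})$. Adding \eqref{Iv} and using Lemma \ref{lem:mom}, we find $\frac d{dt}(I+M_4)\le C(I+M_4)$, where $C$ depends on $\kappa$ and on the conserved quantity $M_2$. The higher moments are then bounded by Lemma \ref{lem:mom}.
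\end{proof}

\section{Disappearance of vacuum}\label{sec:vacuum}

\begin{theo}\label{thm:vacuum}
Let $f$ be a regular solution with $I_v+M_4\le\Lambda$ on $[0,T]$. Suppose that $f(0)$ has mass at least $\mu>0$ in $B(x_0,r_0)\times B_V$, where $V\ge1$. Then $m\ge c>0$ on every compact set $\mathcal C\subset(0,T]\times\Omega$, with $c$ depending only on $\mathcal C,T,\Lambda,\mu,x_0,V$ and $\kappa$.
\end{theo}

\begin{proof}
We use \eqref{weak} with $\psi=h_+^3$, for which
\begin{equation}\label{chain}
\LL\psi=3h_+^2\,\LL h+6h_+\,\na_vh\cdot A\na_vh .
\end{equation}
In Steps 1 and 2, $t_0$ is any time at which $f$ has mass at least $\mu$ in $B(x_0,r_0)\times B_V$.

\emph{Step 1: the mass persists.} For $t_0\le t\le t_0+\tau_0$ take
\[
h=3-\frac{|x-x_0|^2}{r_0^2}-\frac{|v|^2}{V^2}+\frac{t-t_0}{\tau_0}.
\]
Where $h>0$ we have $|x-x_0|\le2r_0$ and $|v|\le2V$. By \eqref{coef}, $\LL h\ge1/\tau_0-C$ there. We choose $\tau_0\le r_0/V$ so small that $\LL h\ge0$; this choice does not depend on $\mu$. Then $\int f\psi$ is nondecreasing. Initially $h\ge1$ on $B(x_0,r_0)\times B_V$, and always $h\le4$. Hence $\int_{B(x_0,2r_0)}\rho\ge\mu/64$ on the whole interval. It follows that $m\ge\kappa_0\mu/64$ on $B(x_0,3r_0)$, and Lemma \ref{lem:coer} gives
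\begin{equation}\label{ell}
A\ge c_\mu\bk v^{-3}\Id\qquad\text{on }[t_0,t_0+\tau_0]\times B(x_0,3r_0)\times\R^3 .
\end{equation}

\emph{Step 2: the mass spreads.} Let $0<\tau_1\le\tau\le\tau_0$ and $|x_1-x_0|\le r_0$. We claim that $f(t_0+\tau)$ has mass at least $\mu'>0$ in $B(x_1,r_0)\times B_V$, with $\mu'$ depending only on $\mu,\tau_1,\Lambda,V,\kappa$.

Given $(x',v')\in B(x_0,r_0)\times B_V$, let $a(t)$ be the cubic curve with $(a,\dot a)=(x',v')$ at $t_0$ and $(a,\dot a)=(x_1,0)$ at $t_0+\tau$. It stays in $B(x_0,2r_0)$, and $|\dot a|+|\ddot a|\le C$. With $\delta=1/2$ and $\nu\ge1/r_0$, set
\begin{equation}\label{barrier}
\bar x=x-a(t),\qquad\bar v=v-\dot a(t)+\nu\bar x,\qquad h=\delta^2-\nu^2|\bar x|^2-|\bar v|^2 .
\end{equation}
Where $h>0$ we have $|\bar x|<r_0$ and $|v-\dot a|<1$. So on this set $A$ and $b$ are bounded independently of $\nu$, and $A\ge\lambda\Id$ with $\lambda>0$ by \eqref{ell}. Since $\TT\bar x=\bar v-\nu\bar x$ and $\TT\bar v=-\ddot a+\nu(\bar v-\nu\bar x)$,
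\[
\LL h=2\nu\delta^2-2\tr A-2\nu h-4\nu|\bar v|^2+2\bar v\cdot(\ddot a-2b).
\]
Fix $\nu$ so that $\nu\delta^2\ge\tr A$ on $\{h>0\}$. Then $\LL h\ge-2\nu h-C|\bar v|$ there. By \eqref{chain} and Young's inequality,
\[
\LL\psi\ge-6\nu h_+^3-3Ch_+^2|\bar v|+24\lambda h_+|\bar v|^2\ge-C'\psi .
\]
Thus $\int f\psi$ decreases at most exponentially. At time $t_0$, $\psi$ is bounded below on a ball of fixed radius around $(x',v')$. By a covering argument we can choose $(x',v')$ so that this ball carries a fixed fraction of $\mu$. At time $t_0+\tau$ the support of $\psi$ lies in $B(x_1,r_0)\times B_V$. The claim follows.

\emph{Step 3.} Choose an integer $J$ such that $T/J\le\tau_0$, and such that $\operatorname{dist}(x,x_0)\le Jr_0$ for all $(t,x)\in\mathcal C$. For such a point, apply Step 2 exactly $J$ times with $\tau=t/J$, moving along a segment from $x_0$ to $x$. This bounds $\int_{B(x,r_0)}\rho(t)$ from below, and hence $m(t,x)$.
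\end{proof}

\section{Regularity of solutions}\label{sec:reg}

The next estimate is local in $(t,x)$. Its polynomial dependence on $\Lambda$ is needed in Section \ref{sec:relax}.

\begin{theo}\label{thm:reg}
For $\tau\in(0,1]$ and $s\in\mathbb N$ there are $C,k,L$, depending only on $\tau,s,\kappa$, with the following property. Let $f$ be a smooth solution on $(t_0-\tau,t_0+\tau)$, with $\alpha$ admissible. Suppose that $\Lambda\ge1$ and that, throughout this interval,
\begin{equation}\label{hypreg}
I+M_k\le\Lambda,\qquad m\ge1/\Lambda\ \text{ on }B(x_0,L).
\end{equation}
Then $\bk v^s|\pa_{x,v}^\mu f(t_0,x_0,v)|\le C\Lambda^k$ for all $v$ and all $|\mu|\le s$.
\end{theo}

\begin{proof}
We may assume that $t_0=0$ and $x_0=0$. A \emph{cutoff} is a function $\chi\in C_c^\infty((-\tau,\tau)\times\Omega)$ with $0\le\chi\le1$. We say that an expression $g$ built from $f$ is \emph{controlled} in a given norm if, for every cutoff $\chi$ and every $j$, there are $C,k,L$ independent of $f$ such that \eqref{hypreg} implies $\|\chi\bk v^jg\|\le C\Lambda^k$. The norm is that of $L^2_{t,x,v}$ unless we say otherwise. The exponent $k$ may increase from line to line.

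We use one energy estimate repeatedly. Suppose that
\begin{equation}\label{lin}
\TT g=\Div_v(A\na_vg+G_1)+G_0,
\end{equation}
and that $g,G_0,G_1$ are controlled. Test with $\chi^2\bk v^{2j}g$, and use \eqref{coef}, Lemma \ref{lem:coer} and Young's inequality. It follows that $\na_vg$ is controlled, and that $g$ is controlled in $L^\infty_tL^2_{x,v}$.

\emph{Step 1: $f$ is controlled.} Testing the equation with $\chi^4\bk v^{2j}f$ gives
\begin{equation}\label{L2}
\int\chi^4\bk v^{2j-3}|\na_vf|^2\le C\Lambda^k\int\chi^3\bk v^{2j+11}f^2 .
\end{equation}
On a unit cube $\mathsf Q\subset\R^3_v$, Nash's inequality reads
\[
\|f\|_{L^2(\mathsf Q)}^2\le\eta\|\na_vf\|_{L^2(\mathsf Q)}^2+C\eta^{-3/2}\|f\|^2_{L^1(\mathsf Q)},\qquad0<\eta\le1 .
\]
Take $\eta=\epsilon\chi\bk{v_{\mathsf Q}}^{-14}$, where $v_{\mathsf Q}$ is the center of $\mathsf Q$, and sum over the cubes:
\[
\int\chi^3\bk v^{2j+11}f^2\le C\epsilon\int\chi^4\bk v^{2j-3}|\na_vf|^2+C\epsilon^{-3/2}\int\Big(\int\bk v^{j+16}f\,dv\Big)^2dxdt .
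\]
For $\epsilon=c\Lambda^{-k}$ the first term on the right is absorbed by means of \eqref{L2}. At each time, the last integral in $x$ is at most $\|\rho\|_{L^3}^{3/2}M_{4j+64}^{1/2}$, which is bounded by \eqref{hardy}. So $f$ is controlled. By the energy estimate with $G_1=-bf$, so is $\na_vf$.

\emph{Step 2: derivatives in $x$.} Suppose that $f$ and $\na_vf$ are controlled in $L^2_{t,v}H^\sigma_x$, where $\sigma\ge0$. We show the same for $\sigma'=\sigma+1/3$. On the torus we may take $\chi$ supported in a chart.

Bouchut's theorem \cite[Theorem 1.3]{Bou} states that if $\TT g=\Div_vG_1+G_0$ on $\R\times\R^3\times\R^3$, then
\[
\|\bk{\na_x}^{1/3}g\|_{L^2}\le C\big(\|g\|_{L^2}+\|\na_vg\|_{L^2}+\|G_0\|_{L^2}+\|G_1\|_{L^2}\big).
\]
Apply it to $g=\bk{\na_x}^\sigma(\chi\bk v^jf)$. By \eqref{coef}, multiplication by $A$ or $b$ is bounded on $H_x^\sigma$ with norm at most $C\Lambda\bk v^4$. Hence $f$ is controlled in $L^2_{t,v}H_x^{\sigma'}$.

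Next, let $\chi'$ be a cutoff equal to one on the support of $\chi$, and let $\tilde A=\chi'A+(1-\chi')\Id$. The function $g=\bk{\na_x}^{\sigma'}(\chi f)$ solves \eqref{lin} with $\tilde A$ in place of $A$, and with
\[
G_1=[\bk{\na_x}^{\sigma'},\tilde A]\na_v(\chi f)-\bk{\na_x}^{\sigma'}(\chi bf),\qquad G_0=\bk{\na_x}^{\sigma'}(f\,\TT\chi).
\]
By \eqref{coef} the commutator maps $H_x^{\sigma'-1}$ to $L^2_x$ with norm at most $C\Lambda\bk v^4$, and $\sigma'-1\le\sigma$. The energy estimate, now with no cutoff, controls $\na_vf$ in $L^2_{t,v}H_x^{\sigma'}$ and $f$ in $L^\infty_tL^2_vH_x^{\sigma'}$.

\emph{Step 3: derivatives in $v$.} Let $(\mathrm P_l)$ be the following statement: for every $\mu$, the function $\pa_x^\mu\pa_v^\nu f$ is controlled if $|\nu|\le l$, and is controlled in $L^\infty_tL^2_{x,v}$ if $|\nu|<l$. Step 2 gives $(\mathrm P_1)$.

Assume $(\mathrm P_l)$, and let $g=\pa_x^\mu\pa_v^\nu f$ with $|\nu|=l$. Then $g$ solves \eqref{lin}. The term $G_0=[\TT,\pa_x^\mu\pa_v^\nu]f$ is controlled by $(\mathrm P_l)$. The field $G_1$ contains the terms $\pa_x^{\mu'}A\,\na_v\pa_x^{\mu-\mu'}\pa_v^\nu f$ with $\mu'\ne0$, which are controlled by an inner induction on $|\mu|$. Its other terms have the form
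\[
(\na N*_vh)\,u,\qquad h=\pa_x^{\mu'}\pa_v^iH,\qquad u=\pa_x^{\mu''}\pa_v^{l-i}f,\qquad0\le i\le l,
\]
where $\pa_v^i$ denotes any derivative of order $i$. For $i=0$ they are controlled by \eqref{coef}.

For $i=1$, the Cauchy--Schwarz inequality and \eqref{hardy} give
\[
|\na N*_vh|^2\le CI_v\int\frac{f^*|q|^2}{r^2}\,dydw+CI_vM_8\bk v^8 .
\]
By Hardy's inequality in $v$, $\|\bk v^j(\na N*_vh)u\|_{L^2_v}\le C\Lambda\|\bk v^{j+4}u\|_{H^1_v}$. This is controlled by $(\mathrm P_l)$.

For $i\ge2$ we use $r^{-2}\mathbf 1_{r<1}\in L^{4/3}$, Young's convolution inequality and $H^1\subset L^4$:
\[
\|\bk v^j(\na N*_vh)u\|_{L^2_v}\le C\|\bk v^6h\|_{L^2_v}\,\|\bk v^{j+4}u\|_{H^1_v}.
\]
Since $\kappa$ has compact support, $(\mathrm P_l)$ controls the first factor in $L^2_tL^\infty_x$. It controls the second in $L^\infty_tL^2_x$, because $l-i+1<l$.

The energy estimate now gives $(\mathrm P_{l+1})$. The theorem follows by Sobolev embedding.
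\end{proof}

\section{Global existence for $\gamma\in[-3,2]$}\label{sec:exist}

\begin{theo}\label{thm:exist}
Let $\Omega=\R^3$ or $\T^3$ and $\gamma\in[-3,2]$. Assume \eqref{K} and \eqref{data}. Then \eqref{eq} has a smooth solution $f$ on $(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $f\in C^\infty((0,\infty)\times\Omega\times\R^3)$ and $f>0$.
\item[(ii)] $\bk v^kf\in C([0,\infty);L^1)$ for all $k$, and $f(0)=f_{in}$. Mass, momentum and energy are conserved, and $I$ is bounded on bounded time intervals.
\item[(iii)] If $\tilde f\in C^1([0,T];\mathcal S(\Omega\times\R^3))$ solves \eqref{eq} with datum $f_{in}$, then $\tilde f=f$ on $[0,T]$.
\end{itemize}
\end{theo}

\subsection{The approximate problem}
We regularize the potential as in \cite{GGPTZ}:
\[
\alpha_n(r)=(n^{-2}+r^2)^{\gamma/2}(1+n^{-2}r^2)^{-(\gamma+2)_+/2}.
\]
The kernel $N_n$ is smooth and bounded with all its derivatives. We have $r\alpha_n'/\alpha_n=\gamma s_1-(\gamma+2)_+s_2$, where $s_1=r^2/(n^{-2}+r^2)$ and $s_2=r^2/(n^2+r^2)$. Since $0\le s_2\le s_1\le1$, this lies in $[-3,2]$, and $\alpha_n$ is admissible.

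To define $f_{in}^n$, mollify $f_{in}$, multiply by the square of a smooth cutoff at scale $n$, add $n^{-1}e^{-\bk x-\bk v}$ (or $n^{-1}e^{-\bk v}$ on the torus), and normalize the mass. Then $f^n_{in}\to f_{in}$ in $L^1$. The moments are bounded uniformly in $n$. So is the Fisher information, because it is convex and homogeneous of degree one.

\begin{lemma}
Equation \eqref{eq} with potential $\alpha_n$ and datum $f_{in}^n$ has a global solution $f_n$, which is regular on every $[0,T]$.
\end{lemma}
\begin{proof}
Let $g\in C([0,T];L^1)$ be a curve of probability densities, and consider the linear equation $\TT f=Q(\kappa*g,f)$. Write $f$ as in \eqref{regular}, and regard $u$ as a function of $(t,x-tv,v)$. The equation becomes
\[
\pa_tu=\tilde a:D^2u+\tilde b\cdot\na u+\tilde cu,\qquad\tilde a\ge0 .
\]
Its coefficients are continuous, and they are bounded with all their spatial derivatives, uniformly in $g$. By Oleinik's theorem \cite[Section 3.2]{SV}, such an equation has a unique $C_b^\infty$ solution for each $C_b^\infty$ datum, with bounds depending only on those of the coefficients and the datum. The maximum principle gives $\inf u>0$, and the mass is conserved.

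The linear equation is a contraction in $L^1$. Hence the solutions corresponding to $g_1$ and $g_2$ satisfy $\|f_1-f_2\|_{L^1}(t)\le C\int_0^t\|g_1-g_2\|_{L^1}$. The map $g\mapsto f$ therefore has a unique fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
\emph{Existence.} By Theorem \ref{thm:fisher}, $I(f_n)$ and $M_k(f_n)$ are bounded on $[0,T]$ uniformly in $n$. By Theorem \ref{thm:vacuum}, $\kappa*\rho_n$ is bounded below on compact subsets of $(0,\infty)\times\Omega$, uniformly for large $n$. Theorem \ref{thm:reg} then bounds every $\bk v^s\pa^\mu_{x,v}f_n$ on such sets, and the equation bounds the time derivatives. A subsequence converges, with all these weighted derivatives, to a solution $f\in C^\infty$ of \eqref{eq} for $t>0$.

On $[0,T]$ the functions $f_n(t)$ are bounded in $W^{1,1}$, since $\|\na f_n\|_{L^1}^2\le I$. They are tight in $v$. They are also tight in $x$, since $|\frac d{dt}\int f_n\eta(x/R)|\le C/R$ for a fixed smooth cutoff $\eta$. By \eqref{weak} and \eqref{coef} they are equicontinuous in time as distributions. Hence $\bk v^kf_n\to\bk v^kf$ in $C([0,T];L^1)$ for all $k$. With the lower semicontinuity of $I$, this gives (ii).

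\emph{Positivity.} For $t>0$ the matrix $A$ is positive definite, and $(\TT-A:D_v^2)f\ge0$. Given a point $(t_1,x_1,v_1)$, choose a point at time $t_1/2$ where $f>0$, and join the two by a curve $(a,\dot a)$ with $a$ cubic. Define $h$ by \eqref{barrier}, but with $\bar v=v-\dot a-\nu\bar x$. Take $\delta$ so small that $f(t_1/2)$ is bounded below on $\{h>0\}$ for all $\nu\ge1/r_0$. Now
\[
(\TT-A:D_v^2)h=-2\nu\delta^2+2\tr A+2\nu h+4\nu|\bar v|^2+2\bar v\cdot\ddot a .
\]
As in Section \ref{sec:vacuum}, for large $\nu$ we get $(\TT-A:D_v^2)h_+^3\le Ch_+^3$. By comparison $f\ge ce^{-Ct}h_+^3$, so $f(t_1,x_1,v_1)>0$.

\emph{Uniqueness.} The difference $g=f-\tilde f$ satisfies $\TT g=Q(H,g)+Q(\kappa*g,\tilde f)$. Hence, in the sense of distributions,
\[
\TT|g|\le Q(H,|g|)+|Q(\kappa*g,\tilde f)| .
\]
We have $Q(h,\tilde f)=(N*h):D_v^2\tilde f+c[h]\tilde f$, where $c[h]=2(\gamma+3)|\cdot|^\gamma*h$ for $\gamma>-3$ and $c[h]=8\pi h$ for $\gamma=-3$. Since $\tilde f$ is a Schwartz function,
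\[
\|\bk v^4Q(\kappa*g,\tilde f)\|_{L^1}\le C\|\bk v^4g\|_{L^1}.
\]
For $r\le1$, \eqref{Phi} gives $\alpha|\Phi_4|\le Cr^{-2}\bk v^3$. For $r\ge1$, the bound $\Phi_4\le8\bk v^2(2|w|^2-|v|^2)$ gives $\alpha\Phi_4\le C\bk v^2\bk w^4$. So $\LL\bk v^4\le C\bk v^4$ on $[0,T]$, by \eqref{hardy}. Test the inequality for $|g|$ with $\bk v^4$; in $\R^3$, insert $\eta(x/R)$ and let $R\to\infty$. Gronwall's lemma gives $g=0$. \qed

\section{Convergence to equilibrium}\label{sec:relax}

\begin{theo}\label{thm:relax}
Let $\Omega=\T^3$ and $\gamma\in[-3,2]$. Assume \eqref{K}, \eqref{K+} and \eqref{data}. Let $f$ be the solution constructed in Theorem \ref{thm:exist}, and let $\MM(v)$ be the Maxwellian with the same mass, momentum and energy. Then, for every $s\in\mathbb N$,
\[
\sup_{x,v}\ \bk v^s\,|\pa^\mu_{x,v}(f-\MM)|\le C_s\,t^{-s}\qquad\text{for }t\ge1,\ |\mu|\le s .
\]
\end{theo}

After a Galilean change of variables and a scaling of $(t,v)$, which multiplies $\kappa$ by a constant, $\MM$ is the standard Gaussian. Let $\HH=\int f\log(f/\MM)$. For $t>0$ we have $f_n(t)\to f(t)>0$ in the Schwartz space, so Fatou's lemma gives
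\begin{equation}\label{Hthm}
\HH(t)+\int_s^tD\le\HH(s),\qquad0<s\le t .
\end{equation}
In particular $\int_1^\infty D<\infty$. From now on $t\ge1$, and constants may depend on $f$. A function of $t$ is called \emph{slow} if it is $O(t^\eps)$ for every $\eps>0$.

\subsection{Consequences of the entropy dissipation}
Let
\[
d(x,v)=\int\kappa f^*\alpha\,|z\times\xi|^2\,dydw,\qquad\text{so that }\int fd=2D .
\]
Where $m>0$, let $u(x)$ and $K(x)$ be the mean and covariance of $H(x,\cdot)/m$, and put
\[
\theta=\tfrac13\tr K,\qquad E(x,v)=d(x,v)\int H\,|w-u|^2r^{-\gamma}\,dw .
\]
The next lemma adapts the method of Desvillettes \cite{Des}.

\begin{lemma}\label{lem:diss}
At a point $(t,x)$ where $m\ge\mu>0$ we have $|u|\le C$, $c\le\theta\le C$, and
\begin{gather}
|p|\le C\bk v+C\bk v^{3/2}\sqrt d,\label{pbound}\\
\int f\,|\theta p+v-u|^2\,dv\le C\int fE\,dv .\label{gauss}
\end{gather}
The constants depend on $\mu$, but not on $(t,x)$.
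\end{lemma}
\begin{proof}
We have $H\le\|\kappa\|_\infty\int f\,dx$, and this marginal has bounded entropy and energy. So the functions $H(t,x,\cdot)$ are uniformly integrable and have bounded second moments. In particular, half of the mass $\mu$ lies in a fixed ball and at a fixed distance from any given plane and any given point.

Let $\chi(w)$ be either $1$ or $r^2(1+r^2)^{-1}e^{-|w|^2}$, with $v$ fixed. Let $m_\chi$, $u_\chi$, $K_\chi$ be the mass, mean and covariance of $\chi H$. By the previous paragraph, $m_\chi\ge c$, $|u_\chi|\le C$ and $c\Id\le K_\chi\le C\Id$, uniformly in $v$. For a unit vector $e$ put $\varphi(w)=\chi\,(w-u_\chi)\cdot e$. Integration by parts in $w$ gives
\begin{equation}\label{ident}
\int\kappa f^*\varphi\;z\times\xi\,dydw=m_\chi\,p\times K_\chi e+\int H\,z\times\na\varphi\,dw .
\end{equation}
By the Cauchy--Schwarz inequality, the square of the left side is at most $d\int H\varphi^2/\alpha$.

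For the second choice of $\chi$ we have $\int H\varphi^2/\alpha\le C\bk v^3$, and the last term in \eqref{ident} is $O(\bk v)$. Letting $e$ run over an eigenbasis of $K_\chi$ gives \eqref{pbound}.

For $\chi=1$ the right side of \eqref{ident} equals $m\,(p\times Ke+(v-u)\times e)$. Use coordinates in which $K=\operatorname{diag}(K_1,K_2,K_3)$, and let $\delta=\int fE\,dv$. Then
\begin{equation}\label{ij}
\int f\,|K_ip_j+(v-u)_j|^2\,dv\le C\delta\qquad\text{for }i\ne j .
\end{equation}
Since $\int fp_j(v-u)_j\,dv=-\rho$, expanding the square gives $\int f|p|^2dv\le C(\rho+\delta)$. Let $i,i',j$ be distinct. Linear combinations of \eqref{ij} for $i$ and $i'$ show that
\[
(K_i-K_{i'})^2\int f\,\big(p_j^2+(v-u)_j^2\big)\,dv\le C\delta .
\]
The integral is at least $2\rho$, so $\rho(K_i-K_{i'})^2\le C\delta$. It follows that $(\theta-K_i)^2\int f|p|^2dv\le C\delta$. Thus $K_i$ can be replaced by $\theta$ in \eqref{ij}, which is \eqref{gauss}.
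\end{proof}

\subsection{A lower bound on the mass for large times}
The constants in Theorem \ref{thm:vacuum} deteriorate with time. For large times we use instead the smallness of $D$.

\begin{lemma}\label{lem:lower}
There are $c>0$ and $t_*$ such that $\int_{B(x,r_0)}\rho(t)\ge c$ for all $x\in\T^3$ and $t\ge t_*$.
\end{lemma}
\begin{proof}
At each time, some ball of radius $r_0$ has mass at least its volume. It is joined to any other such ball by a bounded number of steps of length at most $r_0$. So it suffices to prove the following. For every $\mu>0$ there is $\mu'>0$ such that, for all large $t$,
\[
\int_{B(x_0,r_0)}\rho(t)\ge\mu\ \text{ and }\ |x_1-x_0|\le r_0\qquad\Longrightarrow\qquad\int_{B(x_1,r_0)}\rho(t)\ge\mu' .
\]
The constants below depend on $\mu$, but not on $t,x_0,x_1$.

By the continuity equation and the conservation of energy, there is $\tau\in(0,1/2]$ such that $\int_{B(x_0,2r_0)}\rho(s)\ge\mu/2$ for $s\in[t-2\tau,t]$. For these times, Lemma \ref{lem:diss} applies on $B(x_0,3r_0)$. Let $\eta=\int_{t-1}^tD$, which tends to zero as $t\to\infty$. Choose $s_0\in[t-2\tau,t-\tau]$ with $D(s_0)\le\eta/\tau$.

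Take smooth functions $\varphi_0,\varphi_1$ with values in $[0,1]$. The first equals one on $B(x_0,2r_0)$ and is supported in $B(x_0,3r_0)$. The second equals one on $B(x_1,r_0/2)$ and is supported in $B(x_1,r_0)$. In a chart, define
\[
\psi(s,x,v)=\varphi_0\big(x-(s-s_0)v\big)\,\varphi_1\big(x+(t-s)v\big),\qquad s_0\le s\le t .
\]
Then $\TT\psi=0$, and $\psi$ is supported in $B(x_0,3r_0)\times B_V$ if $V\ge5r_0/\tau$. We take $V$ so large that $f(s_0)$ also has mass at least $\mu/4$ in $B(x_0,2r_0)\times B_V$.

\emph{Step 1: collisions are negligible along these trajectories.} We claim that
\begin{equation}\label{flux}
\int_{s_0}^t\iint\kappa F\beta\,|\na_v\psi|^2\,ds\le C .
\end{equation}
If $\gamma\le0$, then $\beta\le r^{-2}+r^2$. The term $r^2$ is bounded by the energy. For the term $r^{-2}$ we apply Hardy's inequality in $v$ to $\sqrt f\,\na_v\psi$, and then \eqref{pbound}. The result is at most $C(1+D(s))$, and \eqref{flux} follows.

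If $\gamma>0$, we use the first moment. By \eqref{Phi}, $\Phi_1(v,w)\ge\bk v^{-1}(|w|^2-2|v|^2)$. Hence
\[
\Phi_1(v,w)+\Phi_1(w,v)\ge\frac{|w|^2}{2\bk v}\qquad\text{for }|w|\ge8\bk v .
\]
When $\bk v$ and $\bk w$ are comparable, $\alpha|\Phi_1|\le C\bk v^2\bk w^2$. Therefore
\[
\frac{dM_1}{ds}\ge c\iint_{|w|\ge8\bk v}\kappa F\,\frac{|w|^{2+\gamma}}{\bk v}-C .
\]
Since $M_1$ is bounded, \eqref{flux} follows in this case too.

By \eqref{weak}, \eqref{flux} and the Cauchy--Schwarz inequality,
\begin{equation}\label{flight}
\int f\psi\Big|_{s=s_0}\le\int f\psi\Big|_{s=t}+C\sqrt\eta\le\int_{B(x_1,r_0)}\rho(t)+C\sqrt\eta .
\end{equation}

\emph{Step 2: a fixed fraction of the mass has the right velocity.} Fix $x\in B(x_0,2r_0)$, and let $g(a)=\int_{B(a,r_0/2)}f(s_0,x,v)\,dv$. By \eqref{pbound},
\[
|\na g(a)|\le Cg(a)+C\int f\sqrt d\,dv\qquad\text{for }|a|\le V .
\]
The function $\psi(s_0,x,\cdot)$ equals one on a ball of radius $r_0/2$ contained in $B_V$. Gronwall's lemma along segments and a covering of $B_V$ give
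\[
\int_{B_V}f\,dv\le C\int f\psi\,dv+C\int f\sqrt d\,dv\qquad\text{at }(s_0,x).
\]
Integrate in $x$ and use \eqref{flight}. We obtain $\mu/4\le C\int_{B(x_1,r_0)}\rho(t)+C\sqrt\eta$, which proves the claim for large $t$.
\end{proof}

\subsection{Slowly growing bounds}
\begin{lemma}\label{lem:slow}
For every $s$, the quantity $\max_{|\mu|\le s}\|\bk v^s\pa^\mu_{x,v}f(t)\|_{L^\infty}$ is slow.
\end{lemma}
\begin{proof}
\emph{Step 1: moments.} We show that every moment grows at most linearly, as in the homogeneous case \cite{CDH}. Let $t\ge t_*$ and $k\ge4$. Split $\alpha=\alpha_0+\alpha_1$, where $\alpha_1=\min(\alpha,1)$ if $\gamma<0$, and $\alpha_1=\alpha$ otherwise.

For the contribution of $\alpha_1$ to $dM_k/dt$ we use \eqref{povzner}. By Lemma \ref{lem:lower} there is $V\geq1$ such that $\int_{B_V}H\,dw\ge c$ at every $x$. Restricting the first term of \eqref{povzner} to $|w|\le V$ and $|v|\ge2V$, we bound it by $-cM_{k+\gamma}+C$. The second term is at most $CM_{k+\gamma-1}$. Indeed, for $\gamma<0$ we have
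\[
\alpha_1|v\times w|^2\le\alpha_1\min(r,|v|)^2|w|^2\le\bk v^{\gamma+3}|w|^2,
\]
and for $\gamma\ge0$ we use $M_{k-2}M_{2+\gamma}\le M_2M_{k+\gamma-2}$.

The function $\alpha_0$ is supported in $r\le1$, and $\alpha_0r^4\le1$. With $\phi=\bk v^k$, its contribution is
\[
-\frac12\iint\kappa F\alpha_0r^2\,X\cdot\big(\na\phi(v)-\na\phi(w)\big)\le C\sqrt D\,M_{k-2}\le C\sqrt{D\,M_{k+\gamma}M_k}.
\]
Young's inequality gives $dM_k/dt\le C+CDM_k$. Since $D$ is integrable, $M_k\le C_kt$. As $M_k\le M_{k/\eps}^\eps$, every moment is slow.

\emph{Step 2: the spatial Fisher information.} Fix $T\ge1$. For large $n$ we have $M_4(f_n)\le CT$ on $[0,T]$. Also $\int_0^TD(f_n)\le C$: the initial entropy is bounded above by the Sobolev inequality, and on the torus the entropy is bounded below by the energy. Let $J=1+\sup_{[0,T]}I_x(f_n)$. By \eqref{Iv}, $\sqrt{I_v(f_n)}\le CT\sqrt J$ and $\int_0^T\KK(f_n)\le CT^2J$. Integrating \eqref{Ix} with H\"older's inequality, we get
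\[
J\le C_\eps T^{4\eps}J^{3\eps/2},\qquad\text{hence}\qquad J\le C_\eps T^{16\eps}.
\]
By \eqref{glaeser} and dominated convergence, $I_x(f_n)$ and $I_v(f_n)$ converge at each positive time. So $I_x(f)$ is slow, and \eqref{Iv} gives
\begin{equation}\label{almost}
\sqrt{I_v(t)}\le\sqrt{I_v(t')}+C_\eps(t-t')\,t^\eps,\qquad1\le t'\le t .
\end{equation}

\emph{Step 3: the velocity Fisher information.} By \eqref{almost}, $I_v\le Ct^3$. Theorem \ref{thm:reg} and Lemma \ref{lem:lower} then give $\|f(t)\|_{C^3}\le Ct^a$ for some $a$. On unit balls of $\R^6$ we have $\|f\|_{C^2}\le C\|f\|_{L^1}^{1/9}\|f\|_{C^3}^{8/9}$. With Step 1 and \eqref{glaeser}, this gives
\[
\int\bk v^lf|p|^2\le C_l\,t^{a+1}\qquad\text{for every }l,
\]
where $a$ does not depend on $l$. On the other hand, \eqref{pbound} gives $\int\bk v^{-3}f|p|^2\le C(1+D)$ for $t\ge t_*$. By H\"older's inequality, $I_v\le C_\eps(1+D)\,t^{(a+1)\eps}$. Thus $\int_{t-1}^tI_v$ is slow, and by \eqref{almost} so is $I_v$.

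Now \eqref{hypreg} holds for large times with a slow $\Lambda$. Theorem \ref{thm:reg} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relax}}
Let $t\ge t_*$, and let $\Lambda$ denote a slow function that may change from line to line. Put
\[
\mathcal I=\int f|p+v|^2,\qquad\mathcal E=\int fE,\qquad\mathbf j=\int fv\,dv,\qquad\mathbf e=\int f|v|^2dv .
\]

\emph{Step 1: relaxation in velocity.} Let $e=3\theta+|u|^2$. Then $u=\kappa*\mathbf j/m$ and $e=\kappa*\mathbf e/m$. Multiply $f(\theta p+v-u)$ by $1$ and by $v+u$, and integrate in $v$. By \eqref{gauss},
\begin{equation}\label{macro}
\|\mathbf j-\rho u\|_{L^1}+\|\mathbf e-\rho e\|_{L^1}\le C\sqrt{\mathcal E}.
\end{equation}
Consider the Markov operator $\mathcal Pg=\kappa*(\rho g)/m$. By \eqref{macro},
\[
\|u-\mathcal Pu\|_{L^\infty}+\|e-\mathcal Pe\|_{L^\infty}\le C\sqrt{\mathcal E}.
\]
Any two points of $\T^3$ are joined by a chain of $J$ steps of length at most $r_0$, with $J$ fixed. Lemma \ref{lem:lower} therefore gives $\mathcal P^Jg\ge c\int\rho g$ for $g\ge0$. Hence $\osc\mathcal P^Jg\le(1-c)\osc g$, and so $\osc g\le C\|g-\mathcal Pg\|_{L^\infty}$, for every bounded $g$. Thus $u$ and $e$ are constant up to $C\sqrt{\mathcal E}$. Since $\int\mathbf j=0$ and $\int\mathbf e=3$, \eqref{macro} identifies the constants, and $|u|+|\theta-1|\le C\sqrt{\mathcal E}$. With \eqref{gauss} we conclude that $\mathcal I\le C\mathcal E$.

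By Lemma \ref{lem:slow}, $E\le\Lambda\bk v^3d$. By the same lemma and \eqref{glaeser}, $\int\bk v^lfd$ is slow for every $l$. H\"older's inequality gives, for each $\eps\in(0,1)$,
\begin{equation}\label{ID}
\mathcal I\le\Lambda D^{1-\eps}.
\end{equation}

\emph{Step 2: relaxation of the density.} We use a Poisson equation, as in \cite{DMS}. The moment equations are
\[
\pa_t\rho+\Div\mathbf j=0,\qquad\pa_t\mathbf j+\na\rho+\Div\Sigma=\mathcal R,
\]
where
\[
\mathbf j=\int f(p+v)\,dv,\qquad\Sigma=\int f\,(p+v)\otimes v\,dv,\qquad\mathcal R=-\int\kappa F\beta X\,dvdydw .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:slow},
\[
\|\mathbf j\|_{L^2}^2+\|\Sigma\|_{L^2}^2+\|\mathcal R\|_{L^2}^2\le\Lambda(\mathcal I+D).
\]
Let $\Delta\phi=\rho-1$, so that $\|\na\phi\|_{H^1}\le C\|\rho-1\|_{L^2}$ and $\|\pa_t\na\phi\|_{L^2}\le\|\mathbf j\|_{L^2}$. Let $\omega(t)$ be a fixed nonzero smooth bump, translated to the interval $(n,n+1)$, where $n\geq t_*$. Test the second moment equation with $\omega^2\na\phi$ and use Young's inequality:
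\[
\int\omega^2\|\rho-1\|_{L^2}^2\,dt\le\Lambda(n)\int_n^{n+1}(\mathcal I+D)\,dt .
\]

\emph{Step 3: conclusion.} The Gaussian logarithmic Sobolev inequality in $v$ gives $\HH\le\frac12\mathcal I+\|\rho-1\|_{L^2}^2$. Put $h_n=\HH(n)$. Since $\HH$ is nonincreasing, Step 2, \eqref{ID} and \eqref{Hthm} give $h_{n+1}\le\Lambda(n)(h_n-h_{n+1})^{1-\eps}$. Hence
\[
h_{n+1}^{1/(1-\eps)}\le C_\eps\,n^{1/2}(h_n-h_{n+1}).
\]
Summing from $n$ to $2n-1$ gives $h_{2n}^{1/(1-\eps)}\le C_\eps n^{-1/2}h_n$. If $h_n=O(n^{-a})$ for some $a\ge0$, then a small choice of $\eps$ yields $h_n=O(n^{-a-1/4})$. So $\HH$ decays faster than any power of $t$, and so does $\|f-\MM\|_{L^1}\le\sqrt{2\HH}$. Interpolation with Lemma \ref{lem:slow} finishes the proof. \qed

\appendix
\section{The inequality for two different densities}\label{app}

We prove Lemma \ref{lem:key}. The argument of \cite{GS} integrates by parts on the spheres $r=\text{const}$, with $v+w$ fixed. We also integrate by parts in $v+w$, and use that $\log F$ is a function of $v$ plus a function of $w$.

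\subsection*{Notation}
Let $\hat z=z/r$, $\na^\pm=\na_v\pm\na_w$ and $\av G=\int F\beta\,G\,dvdw$. Put
\[
\zeta=\na^+\log F,\qquad Z=\Pi\zeta,\qquad S=P+R,\qquad T=P-R .
\]
We have $\xi=\na^-\log F$, $\na^+z=0$, $\na^-r=2\hat z$ and $\na^-\hat z=2\Pi/r$. The product structure of $F$ gives
\[
\na^-\xi=\na^+\zeta=S,\qquad\na^+\xi=T,\qquad\pa^-_kS_{ij}=\pa^+_kT_{ij}=:\Theta_{ijk},
\]
and the tensor $\Theta$ is totally symmetric. Define
\begin{gather*}
\sigma=\tr(\Pi S),\qquad\So=\Pi S\Pi-\tfrac\sigma2\Pi,\qquad\tau=\tr(\Pi T),\qquad\To=\Pi T\Pi-\tfrac\tau2\Pi,\\
s=\Pi S\hat z,\qquad h=\sigma-\frac4r\,\xi\cdot\hat z,\qquad\vartheta_l=\Pi_{lk}\Pi_{ij}\Theta_{ijk},\\
B=\frac{X\cdot s}r,\qquad G_0=(\Gamma+3)\frac{|X|^2}{r^2}.
\end{gather*}

Since $N=\beta\Pi$ and $r\beta'=(\Gamma+2)\beta$,
\[
\pa_kN_{lj}=\frac\beta r\big((\Gamma+2)\hat z_k\Pi_{lj}-\Pi_{kl}\hat z_j-\Pi_{kj}\hat z_l\big).
\]
Also $\tr(PNP)+\tr(RNR)=\frac\beta2(|\Pi S|^2+|\Pi T|^2)$ and $|\Pi S|^2=|\So|^2+\frac12\sigma^2+|s|^2$. Dropping the term $|\Pi T\hat z|^2$, we obtain
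\begin{equation}\label{D0}
\mathcal D\ge\av{\tfrac12|\So|^2+\tfrac14\sigma h+\tfrac12|s|^2+\tfrac12|\To|^2+\tfrac14\tau^2+(\Gamma+1)B}.
\end{equation}

\subsection*{Six identities}
From $\pa^-_k\Pi_{ij}=-\frac2r(\Pi_{ki}\hat z_j+\Pi_{kj}\hat z_i)$ we compute
\begin{gather*}
\Pi(\na^-X)\Pi=\So+\tfrac h2\Pi,\qquad\Div^-X=h,\qquad\Pi(\na^+X)\Pi=\To+\tfrac\tau2\Pi,\qquad\Div^+Z=\sigma,\\
\Pi\na^-\sigma=\vartheta-\tfrac4rs,\qquad\Pi\Div^-(\Pi S\Pi)=\vartheta-\tfrac6rs,\\
\Pi\Div^-\So=\tfrac12\vartheta-\tfrac4rs,\qquad\Div^+\To=\tfrac12\vartheta .
\end{gather*}
For a vector field $Y$ orthogonal to $\hat z$, integration by parts gives
\[
\av{\Div^-Y+X\cdot Y}=0,\qquad\av{\Div^+Y+Z\cdot Y}=0 .
\]
There are no boundary terms at $r=0$, because $\beta=O(r^2)$. Both formulas remain true when the integrand is multiplied by a bounded function of $r$.

Apply the first formula to $Y=\sigma X$, $\So X$ and $|X|^2X$, and the second to $Y=\To X$ and $|X|^2Z$:
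\begin{align}
\av{\sigma h+\sigma|X|^2+X\cdot\vartheta-4B}&=0,\label{a}\\
\av{|\So|^2+X\cdot\So X+\tfrac12X\cdot\vartheta-4B}&=0,\label{b}\\
\av{2h|X|^2+2X\cdot\So X+|X|^4}&=0,\label{c}\\
\av{|\To|^2+Z\cdot\To X+\tfrac12X\cdot\vartheta}&=0,\label{d}\\
\av{\sigma|X|^2+2Z\cdot\To X+\tau\,X\cdot Z+|X|^2|Z|^2}&=0.\label{e}
\end{align}
Finally, integrate $\Div^-(F\beta|X|^2\hat z/r)$. Since $\Div^-(\beta\hat z/r)=2(\Gamma+3)\beta/r^2$, we get
\begin{equation}\label{f}
\av{2B+\tfrac1r(\xi\cdot\hat z)|X|^2+2G_0}=0 .
\end{equation}

\subsection*{A sum of squares}
Subtracting twice \eqref{b} from \eqref{a} gives
\begin{equation}\label{g}
\av{\tfrac14\sigma h}=\av{\tfrac12|\So|^2+\tfrac12X\cdot\So X-B-\tfrac14\sigma|X|^2}.
\end{equation}
We evaluate one half of the last term by \eqref{c} and \eqref{f}, and the other half by \eqref{e}:
\begin{align}
\av{-\tfrac18\sigma|X|^2}&=\av{\tfrac18X\cdot\So X+\tfrac1{16}|X|^4+B+G_0},\label{h}\\
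\av{-\tfrac18\sigma|X|^2}&=\av{\tfrac14Z\cdot\To X+\tfrac18\tau\,X\cdot Z+\tfrac18|X|^2|Z|^2}.\label{i}
\end{align}
Let $\nu(r)=\max(0,-\Gamma-1)\in[0,2]$, so that $\Gamma+1=(\Gamma+1)_+-\nu$. The difference of \eqref{b} and \eqref{d}, taken with the weight $\nu$, gives
\begin{equation}\label{j}
\av{-\nu B}=\av{\tfrac\nu4\big(|\To|^2+Z\cdot\To X-|\So|^2-X\cdot\So X\big)}.
\end{equation}
Substituting \eqref{g}--\eqref{j} into \eqref{D0}, we obtain $\mathcal D\ge\av{E_1+E_2+E_3}$, where
\begin{align*}
E_1&=\frac{4-\nu}4|\So|^2+\frac{5-2\nu}8X\cdot\So X+\frac1{16}|X|^4,\\
E_2&=\frac{2+\nu}4|\To|^2+\frac{1+\nu}4Z\cdot\To X+\frac14\tau^2+\frac18\tau\,X\cdot Z+\frac18|X|^2|Z|^2,\\
E_3&=\frac12|s|^2+(\Gamma+1)_+\frac{X\cdot s}r+(\Gamma+3)\frac{|X|^2}{r^2}.
\end{align*}
The matrices $\So$ and $\To$ are symmetric and traceless on the plane $\hat z^\perp$, so their operator norms are $|\So|/\sqrt2$ and $|\To|/\sqrt2$. Minimizing in $|\So|$, $|\To|$ and $\tau$, and using $0\le\nu\le2$, we find
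\begin{align*}
E_1&\ge\Big(\frac1{16}-\frac{(5-2\nu)^2}{128(4-\nu)}\Big)|X|^4\ge\frac7{512}|X|^4,\\
E_2&\ge\Big(\frac18-\frac{(1+\nu)^2}{32(2+\nu)}-\frac1{64}\Big)|X|^2|Z|^2\ge\frac5{128}|X|^2|Z|^2 .
\end{align*}
Moreover $E_3\ge0$, because $(\Gamma+1)_+^2\le2(\Gamma+3)$ for $-3\le\Gamma\le2$. Since $7/512>1/80$, the lemma is proved. \qed

\end{document}
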